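\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Note}{Note}
\DeclareMathOperator*{\Res}{Res}
\def\Pf{\mathrm{Pf}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\begin{document}
\title{Quantum cohomology of dual linear sections of Pfaffian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider pairs of smooth linear sections of projectively dual Pfaffian varieties attached to a vector space of odd dimension. We compute their genus zero $I$-functions and prove that one is the analytic continuation, or the asymptotic expansion, of the other. The correspondence respects the tautological $\widehat{\Gamma}$-integral structures and the Euler forms.
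\end{abstract}

\section{Introduction}
\subsection{}
The subject of this paper is the Gromov--Witten theory of the varieties which appear in the Pfaffian--Grassmannian correspondence and in its higher rank version. Their derived categories are related by homological projective duality. Mirror symmetry predicts a matching relation between their quantum differential equations. We prove this relation for all dual pairs in which neither member meets the singular locus of its Pfaffian.

Let $V$ be a complex vector space of dimension $n=2m+1$ and let $N=\dim\Lambda^2V=nm$. We write $\Pf_k(V)\subset\PP(\Lambda^2V)$ for the variety of bivectors of rank at most $2k$. For instance, $\Pf_1(V)=\mathrm{Gr}(2,V)$. The affine cone over $\Pf_k(V)$ has dimension
$$
D_k=k(2n-2k-1).
$$
Fix positive integers with $k+k'=m$ and $c+c'=N$, and a generic subspace $L\subset\Lambda^2V^*$ of dimension $c$.

\begin{Definition}
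{\it The dual pair associated with these data is
$$
X=\Pf_k(V)\cap\PP(L^{\perp}),\qquad Y=\Pf_{k'}(V^*)\cap\PP(L).
$$
We call $X$ regular if $D_{k-1}\le c<D_k$, and $Y$ regular if $D_{k'-1}\le c'<D_{k'}$.}
\end{Definition}

A regular $X$ is nonempty and avoids $\Pf_{k-1}(V)$, so it is smooth of dimension $D_k-c-1$. For $k=1$, both $X$ and $Y$ are regular for every odd $n\ge7$ and $4\le c\le10$. If $H$ denotes the hyperplane class, then
$$
c_1(X)=rH,\qquad c_1(Y)=-rH,\qquad r=nk-c.
$$
The construction is symmetric in $X$ and $Y$. Each object defined below for $X$ has a counterpart for $Y$, which we mark with a prime or a subscript.

\subsection{}
Let $X$ be regular. The images of the bivectors form a subbundle $U\subset V\otimes\OO_X$ of rank $2k$, and $U^*$ has a symplectic form with values in $\OO(1)$. We can therefore write the Chern roots of $U^*$ as $H/2\pm\xi_i$, $i=1,\dots,k$. The {\it tautological ring} $A(X)\subset H^*(X,\CC)$ is generated by $H$ and the symmetric polynomials in the $\xi_i^2$.

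For $a\in\ZZ$ we set
$$
(x)_a=\frac{\prod_{j\le a}(x+jz)}{\prod_{j\le0}(x+jz)},\qquad
\Delta(\xi)=\det\big(\xi_i^{2j-1}\big)_{i,j=1}^k .
$$
We define the series $I_X(Q,z)=Q^{H/z}\sum_{d\ge0}Q^dI_d(z)$ by
\begin{equation}\label{ifun}
I_d(z)=(-1)^{\frac{dk(k+1)}2}\,(H)_d^{\,c}\sum_{a\in\{0,\dots,d\}^k}
\frac{\Delta(\xi+bz)}{\Delta(\xi)}\prod_{i=1}^k\frac1{(H/2+\xi_i)_{a_i}^n\,(H/2-\xi_i)_{d-a_i}^n},
\end{equation}
where $b_i=a_i-d/2$. The sum is a power series in $H$ and the $\xi_i^2$, symmetric in the latter. Thus $I_d\in A(X)[z^{\pm1}]$.

\begin{Theorem}\label{thm1}
{\it If $X$ is regular, then $-z\sum_dQ^dI_d(-z)$ lies on Givental's Lagrangian cone of $X$, where a curve class $\beta$ is counted with weight $Q^{H\cdot\beta}$.}
\end{Theorem}

In particular, for $r\ge0$ the series $I_X$ is the small $J$-function of $X$ up to the usual normalization and mirror map.

\subsection{}
The structure group of $U^*$ is $GSp(2k)$, and each irreducible representation of this group gives a vector bundle on $X$. These bundles $E_{S,p}$ are labeled by a set $S=\{l_1<\dots<l_k\}$ of positive integers and an integer $p\equiv\sum_i(l_i-i)\pmod2$. With $\mathrm{Ch}=\sum_j(2\pi\mathrm{i})^j\mathrm{ch}_j$, Weyl's character formula reads
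$$
\mathrm{Ch}(E_{S,p})=e^{\pi\mathrm{i}pH}\,\frac{\det(\sin2\pi l_j\xi_i)}{\det(\sin2\pi j\xi_i)}.
$$
Let $\mathcal R_X$ be the free abelian group on the symbols $E_{S,p}$ with $S\subset[m]=\{1,\dots,m\}$. We will see that their Chern characters span $A(X)$. We denote by $\mathcal N(X)$ the quotient of $\mathcal R_X$ by the radical of the Euler form $\chi_X$.

Following Iritani \cite{Ir}, the {\it central charge} of $e\in\mathcal N(X)$ is
$$
Z_X(e;Q)=\int_X\widehat\Gamma_X\,I_X(Q,-1)\,\mathrm{Ch}(e)\ \in\ \CC[[Q]][\log Q],
$$
where $\widehat\Gamma_X=\prod\Gamma(1+\delta)$ is the product over the Chern roots $\delta$ of $TX$.

\subsection{}
After exchanging $X$ and $Y$ if necessary, we may assume that $r\ge0$. Let $\nu\in\{0,1\}$ be the residue of $r+kk'$ modulo $2$, and let
$$
Q'=e^{\pi\mathrm{i}\nu}Q^{-1}.
$$
The following is the main result of the paper.

\begin{Theorem}\label{thm2}
{\it Let $X$ and $Y$ be regular, with $r\ge0$. There exist a homomorphism $\Phi:\mathcal N(Y)\to\mathcal N(X)$ and a constant $C\ne0$ with the following properties.

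(a) The map $\Phi$ preserves the Euler form. It is an isomorphism onto the sublattice of all $e$ such that $\chi_X(E_{S,p},e)=0$ for $S\subset[m]$ and $0\le p<2r$.

(b) If $r=0$, then the central charges of $X$ and $Y$ converge near the origin. Analytic continuation through the sector $-\pi<\arg Q<0$ gives
$$
Z_X(\Phi e';Q)=C\,Q'\,Z_Y(e';Q'),\qquad e'\in\mathcal N(Y).
$$

(c) If $r>0$, then the left side of this formula converges for all $Q\ne0$. The right side is its asymptotic expansion as $Q\to\infty$ in the sector
\begin{equation}\label{sector}
-\pi-\pi r/2<\arg Q<\pi r/2.
\end{equation}}
\end{Theorem}

The map $\Phi$ is given explicitly by (\ref{phi}) below.

\begin{Note}
For $(n,k,c)=(7,1,7)$, the varieties $X$ and $Y$ are the Calabi--Yau threefolds of R\o dland \cite{Ro}, who predicted that one Picard--Fuchs equation governs both. This is known by \cite{BCK} for $X$ and by Tj\o tta \cite{Tj} for $Y$. Our proof of Theorem \ref{thm1} starts, as Tj\o tta's does, from the standard resolution of the Pfaffian. To our knowledge, Theorem \ref{thm2} is new for $n\ge9$. This range includes Calabi--Yau pairs of dimensions $5$ and $7$.
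\end{Note}

\begin{Note}
The relation between the derived categories is due to Borisov--C\u{a}ld\u{a}raru \cite{BC} and Kuznetsov \cite{Ku} in the first cases, and to Rennemo--Segal \cite{RS} in all ranks. Part (a) is a numerical form of their semiorthogonal decompositions. In physics the correspondence is explained by the dualities of \cite{HT,Ho}, which were checked on A-twisted correlators in \cite{CMP}. The integrals of Section 3 are the hemisphere partition functions of \cite{HR}, studied for R\o dland's example in \cite{EHKR}. Statements of the form (b) and (c) were proved for toric wall-crossings in \cite{CIJ} and \cite{AS}, respectively.
\end{Note}

\begin{Note}
Our results concern genus zero and tautological insertions. We do not prove that $\Phi$ is induced by the functors of \cite{Ku,RS}. Regularity is used only to interpret certain residues geometrically. If the Euler form and the central charges are defined by these residues, then the proof of Theorem \ref{thm2} applies to all $n$, $k$ and $c$.
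\end{Note}

\section{The $I$-function of a Pfaffian Section}
\subsection{}
Let $P=\PP(\Lambda^2U)$ be the projective bundle over $\mathrm{Gr}(2k,V)$, where $U$ is the tautological subbundle. The natural map $P\to\Pf_k(V)$ is an isomorphism away from $\Pf_{k-1}(V)$. A regular $X$ is therefore the zero locus in $P$ of a regular section of the globally generated bundle $\OO(1)^{\oplus c}$.

Let $x_1,\dots,x_{2k}$ be the Chern roots of $U^*$. We give a curve in $P$ the weight $q_1^dq_2^e$, where $d$ and $e$ are its degrees with respect to $H$ and $c_1(U^*)$.

\begin{Proposition}\label{jfun}
{\it For $k\ge2$, the $J$-function of $P$ at the origin is $z\sum_{d,e\ge0}q_1^dq_2^eJ_{d,e}$, where
\begin{equation}\label{jde}
J_{d,e}=(-1)^e\sum_{a_1+\dots+a_{2k}=e}\ \prod_{i}\frac1{(x_i)_{a_i}^n}
\prod_{i<j}\frac{x_i-x_j+(a_i-a_j)z}{(x_i-x_j)\,(H-x_i-x_j)_{d-a_i-a_j}}
\end{equation}
and the $a_i$ are nonnegative integers.}
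\end{Proposition}

\begin{proof}
The variety $P$ is a GIT quotient of $\mathrm{Hom}(\CC^{2k},V)\oplus\Lambda^2\CC^{2k}$ by $GL(2k)\times\CC^\times$. The weights are the $x_i$, each taken $n$ times, and the $H-x_i-x_j$ with $i<j$. The group and its maximal torus act freely on their semistable loci. By the abelianization theorem of \cite{We}, formula (\ref{jde}) gives the quasimap $I$-function of $P$.

The maximal torus of $GL(V)$ has isolated fixed points on $P$. Every nonzero quasimap class has anticanonical degree $k(2k-1)d+(n-2k+1)e\ge2$. Under these two conditions the $I$-function equals the $J$-function \cite{CK}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We use the quantum Lefschetz theorem \cite{CG,Co} in the following form. Multiply the terms of $H$-degree $d$ in the $J$-function of $P$ by $(H)_d^c$, restrict to $X$, and replace $z$ by $-z$. Then the result lies on the cone of $X$, taken over the Novikov ring of $P$. For $k=1$, Theorem \ref{thm1} is this statement applied to the formula of \cite{BCK} for the $J$-function of $\mathrm{Gr}(2,V)$.

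Let $k\ge2$. To restrict (\ref{jde}) to $X$, we substitute $x_i=H/2+\xi_i$ and $x_{k+i}=H/2-\xi_i$ for $i\le k$. No denominator vanishes identically, so we can do this term by term. The pair of indices $(i,k+i)$ contributes $1/(0)_{d-a_i-a_{k+i}}$, which is zero if $a_i+a_{k+i}>d$. Hence $J_{d,e}|_X=0$ for $e>kd$.

It follows that our point of the cone is defined over the completed subring spanned by $q_1^dq_2^e$ with $e\le kd$. So is the genus zero potential of $X$, because $c_1(U^*)=kH$ on $X$. The equations of the cone are thus identities in this subring. We apply to them the continuous ring homomorphism which sends $q_1q_2^k$ to $Q$ and kills all monomials with $e<kd$.

It remains to check that $(H)_d^cJ_{d,kd}|_X=I_d$. For $e=kd$, only the terms with $a_{k+i}=d-a_i$ for all $i$ survive. For the remaining pairs of indices, the forms $H-x_i-x_j$ run over the short roots $\alpha=\pm\xi_i\pm\xi_j$ of $Sp(2k)$, and $d-a_i-a_j=\alpha(b)$. Two opposite short roots contribute
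$$
\frac1{(\alpha)_{\alpha(b)}(-\alpha)_{-\alpha(b)}}=(-1)^{\alpha(b)}\frac{\alpha(\xi)}{\alpha(\xi+bz)}.
$$
The Vandermonde factors in (\ref{jde}) contain $\alpha(\xi+bz)/\alpha(\xi)$ twice for each short positive root and once for each long root $2\xi_i$. Together they give $\Delta(\xi+bz)/\Delta(\xi)$. The total sign is $(-1)^{kd+dk(k-1)/2}$, as in (\ref{ifun}). \qed

\subsection{}
\begin{Lemma}\label{span}
{\it The Chern characters of the $E_{S,p}$ with $S\subset[m]$ span $A(X)$.}
\end{Lemma}

\begin{proof}
Since $H$ is nilpotent, we may work modulo $H A(X)$. The function $\sin2\pi l\xi/\sin2\pi\xi$ is a polynomial of degree $l-1$ in $\sin^2\pi\xi$. So our Chern characters have the same span as the Schur polynomials $s_\lambda(\sin^2\pi\xi_1,\dots,\sin^2\pi\xi_k)$ with $\lambda_1\le k'$. The lowest order terms of these are proportional to $s_\lambda(\xi_1^2,\dots,\xi_k^2)$.

Modulo $H$, the class $c_{2j}(V/U)$ is the $j$-th complete symmetric polynomial in the $\xi_i^2$. It vanishes for $j>k'$, because $V/U$ has rank $2k'+1$. By the Jacobi--Trudi formula, $s_\lambda(\xi_1^2,\dots,\xi_k^2)$ vanishes for $\lambda_1>k'$.
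\end{proof}

The Chern character of an element in the radical of $\chi_X$ therefore pairs to zero with $A(X)$. This shows that $Z_X$ is well defined on $\mathcal N(X)$.

\section{Mellin--Barnes Integrals and Central Charges}
\subsection{}
In this section $X$ is regular. We write $\doteq$ for equality up to a nonzero constant which depends only on $n$, $k$ and $c$. For a holomorphic germ $f(H,\xi_1,\dots,\xi_j)$ at the origin we set
$$
[f]_j=\Res_{\xi_1=-H/2}\cdots\Res_{\xi_j=-H/2}\ \frac{f}{\prod_{i=1}^j(H^2/4-\xi_i^2)^n}.
$$
This is a meromorphic germ in the complex variable $H$.

\begin{Lemma}\label{poles}
{\it Let $\varphi_j(H,\xi)$ and $\psi_j(H,\xi)$, $j=1,\dots,k$, be holomorphic germs which are odd in $\xi$. Let $R(H)$ be a $k\times k$ matrix such that all $R_{jl}-[\varphi_j\psi_l]_1$ are holomorphic. Then
$$
H^c\det R\qquad\text{and}\qquad\frac{H^c}{k!}\big[\det\varphi_j(H,\xi_i)\,\det\psi_l(H,\xi_i)\big]_k
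$$
have the same polar part at $H=0$.}
\end{Lemma}

\begin{proof}
By Andr\'eief's identity, a $j\times j$ minor of the matrix $([\varphi\psi]_1)$ equals $[f]_j/j!$, where $f$ is a product of two determinants. Each of them is odd in every $\xi_i$ and antisymmetric, so it vanishes to order $j^2$ at the origin. The operation $[\ ]_j$ lowers the degree of a homogeneous polynomial by $(2n-1)j$. Thus the minor has a pole of order at most $(2n-1)j-2j^2=D_j$.

Now expand $\det R$ in these minors. For $j<k$ we have $D_j\le D_{k-1}\le c$, so only the full minor contributes to the polar part.
\end{proof}

\subsection{}
For positive integers $l,l'$ and $|y|<1$ we define
\begin{equation}\label{molien}
h_{ll'}(y)=\int_0^1\frac{2\sin(2\pi l\xi)\sin(2\pi l'\xi)\,d\xi}{(1-y\zeta)^n(1-y/\zeta)^n},\qquad\zeta=e^{2\pi\mathrm{i}\xi}.
\end{equation}
This is the sum of the residue at $\zeta=y$ and the residue at $\zeta=0$. The second is a Laurent polynomial in $y$, and it vanishes for $l,l'\le m$. So $h_{ll'}$ is a rational function with finite poles only at $y=\pm1$, and its parity is that of $l+l'$. The residues at $\zeta=y$ and $\zeta=1/y$ are opposite, which gives
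\begin{equation}\label{recip}
h_{ll'}(1/y)=-y^{2n}h_{ll'}(y),\qquad l,l'\le m.
\end{equation}

Let $h_{S,S'}$ be the minor of $(h_{ll'})$ with rows $S$ and columns $S'$, both of size $k$. By the Molien--Weyl formula, it is the Hilbert series of the module of $Sp(2k)$-covariants of $\mathrm{Hom}(\CC^{2k},V)$ with values in the tensor product of the representations labeled by $S$ and $S'$. For $Sp(2m)$ the invariants form a polynomial ring with $N$ generators of degree $2$. Hence
\begin{equation}\label{deth}
\det(h_{ll'})_{l,l'\le m}=(1-y^2)^{-N}.
\end{equation}

\begin{Proposition}\label{euler}
{\it We have
\begin{equation}\label{chi}
\chi_X(E_{S,p},E_{S',p'})=-\Res_{y=\pm1}\,y^{p-p'}(1-y^2)^c\,h_{S,S'}(y)\frac{dy}y,
\end{equation}
where the two residues are added. For a germ $f$ which is even in each $\xi_i$ and symmetric in them,
\begin{equation}\label{integ}
\int_Xf(H,\xi)\doteq\Res_{H=0}H^c\,[\Delta^2f]_k.
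\end{equation}}
\end{Proposition}

\begin{proof}
Over the bivectors of rank $2k$, the space $\mathrm{Hom}(\CC^{2k},V)$ is a principal $Sp(2k)$-bundle. So the sheaves on $\Pf_k(V)$ defined by the modules of covariants restrict on $X$ to the associated bundles. These sheaves are locally free near $X$, and $X$ is cut out by $c$ transverse linear forms. By the Koszul complex, for $p'\gg p$ the left side of (\ref{chi}) is the coefficient of $y^{p'-p}$ in $(1-y^2)^ch_{S,S'}$. By the residue theorem it equals the right side. Both sides are polynomial in $p'$, so (\ref{chi}) holds for all $p'$.

Now take $E_{S,p}=\OO_X$, and substitute $y=e^{-H/2}$ and $\zeta=e^{\xi}$. The two residues in (\ref{chi}) are equal. Let $\tau(x)=x/(1-e^{-x})$. We apply Lemma \ref{poles} with
$$
\varphi_j=\sinh j\xi,\qquad\psi_l=-2\sinh(l\xi)\,\tau(H/2+\xi)^n\tau(H/2-\xi)^n,\qquad l\in S'.
$$
In K-theory we have
\begin{equation}\label{tangent}
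TX=U^*\otimes V-\mathfrak{gsp}(U)-\OO(1)^{\oplus c}.
\end{equation}
Together with Weyl's denominator formula, this gives (\ref{integ}) for $f=\mathrm{ch}(E_{S',p'})\mathrm{Td}(X)$, by Riemann--Roch. Such germs span all admissible $f$ modulo terms of degree greater than $\dim X$, on which both sides vanish.
\end{proof}

\subsection{}
For $\Re s>0$ and $j,l\in[m]$ we define
$$
w_s(\xi)=\Gamma(s/2+\xi)^n\,\Gamma(s/2-\xi)^n,\qquad
M_{jl}(s)=\frac1{2\pi\mathrm{i}}\int_{\mathrm{i}\mathbb R}(2\xi)^{2j-1}\sin(2\pi l\xi)\,w_s(\xi)\,d\xi.
$$
The integral converges because $2l<n$. For a $k$-subset $S\subset[m]$ we set
$$
F_S(s)=\Gamma(s)^{-c}\det\big(M_{jl}(s)\big)_{j\le k,\ l\in S}.
$$
This function is holomorphic for $\Re s>0$. From now on $y=e^{\pi\mathrm{i}s}$.

\begin{Proposition}\label{resid}
{\it The function $F_S$ is meromorphic on $\CC$, with poles only at $s=0,-1,-2,\dots$, and
$$
\sum_{d\ge0}\Res_{s=-d}Q^{-s}y^pF_S(s)\doteq Z_X(E_{S,p};Q).
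$$}
\end{Proposition}

\begin{proof}
We continue $M_{jl}$ by moving the contour to the left. A singularity can occur only when one of the poles $\xi\in-s/2-\ZZ_{\ge0}$ meets one of the poles $\xi\in s/2+\ZZ_{\ge0}$. This proves the first claim.

Let $s=-d+H$ with $H$ small, and move the contour to $\Re\xi=-(d+1)/2$. Up to a holomorphic function of $H$, the entry $M_{jl}$ is the sum of the residues at $\xi=-s/2-a$ for $0\le a\le d$. In the $a$-th residue we replace $\xi$ by $\xi-b$, where $b=a-d/2$. With $z=-1$ we have $\Gamma(x-a)=\Gamma(x)/(x)_a$. The sum becomes $[\varphi_j\psi_l]_1$, where
\begin{align*}
\varphi_j&=\sum_{a=0}^d\frac{(2\xi-2b)^{2j-1}}{(H/2+\xi)_a^n\,(H/2-\xi)_{d-a}^n},\\
\psi_l&=(-1)^{ld}\sin(2\pi l\xi)\,\Gamma(1+H/2+\xi)^n\,\Gamma(1+H/2-\xi)^n.
\end{align*}
The substitution $a\mapsto d-a$ shows that $\varphi_j$ is odd in $\xi$. Also, $\Gamma(s)^{-c}=H^c(H)_d^c\,\Gamma(1+H)^{-c}$. So Lemma \ref{poles} applies.

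By (\ref{ifun}), (\ref{tangent}) and the identity $\Gamma(1+\alpha)\Gamma(1-\alpha)=\pi\alpha/\sin\pi\alpha$, we have
\begin{align*}
(H)_d^c\det\varphi_j(H,\xi_i)&\doteq(-1)^{dk(k+1)/2}\,\Delta\,I_d(-1),\\
y^p\,\Gamma(1+H)^{-c}\det\psi_l(H,\xi_i)&\doteq(-1)^{d(p+l_1+\dots+l_k)}\,\Delta\,\widehat\Gamma_X\,\mathrm{Ch}(E_{S,p}).
\end{align*}
The signs cancel by the parity condition on $p$. The claim now follows from (\ref{integ}).
\end{proof}

\subsection{}
We will need one estimate. Below, $K$ denotes a positive constant which may change from line to line.

\begin{Lemma}\label{growth}
{\it For $\Re s\ge1/2$ we have $|M_{jl}(s)|\le K(1+|s|)^KK^{\Re s}|\Gamma(s)|^n$. Consequently,
$$
|F_S(s)|\le K(1+|s|)^KK^{\Re s}|\Gamma(s)|^r.
$$}
\end{Lemma}

\begin{proof}
In the beta integral
$$
\Gamma(s/2+\xi)\Gamma(s/2-\xi)=2\Gamma(s)\int_{\mathbb R}e^{2\xi v}(2\cosh v)^{-s}dv
$$
we shift $v$ by $\pm\mathrm{i}\theta$, where $\pi m/n<\theta<\pi/2$. For imaginary $\xi$ this gives $|w_s(\xi)|\le K^{|s|}e^{-2n\theta|\xi|}|\Gamma(s)|^n$. Hence $M_{jl}/\Gamma^n$ is of exponential type in the half-plane. By the Phragm\'en--Lindel\"of principle in each quadrant, it is enough to bound it polynomially on the boundary line.

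By complex conjugation we may take $s=1/2+\mathrm{i}t$ with $t\ge2$. By parity we may replace $\sin2\pi l\xi$ by $-\mathrm{i}e^{2\pi\mathrm{i}l\xi}$. Put $\rho=nt$. We deform the lower half of the contour into the segment $[0,\rho]$ and the ray $\rho-\mathrm{i}\mathbb R_{\ge0}$. No poles are crossed. On the new contour, replacing $s$ by $1+\mathrm{i}t$ changes $|w_s(\xi)|$ by a factor which is polynomially bounded in $t$ and $|\xi|$.

On the upper ray, $|e^{2\pi\mathrm{i}l\xi}|=e^{-2\pi l|\xi|}$ and $|w_{1+\mathrm{i}t}(\xi)|\le Ke^{-\pi nt/2}$. For $\xi=x-\mathrm{i}\eta$ with $x,\eta\ge0$, the reflection formula gives
$$
|w_{1+\mathrm{i}t}(\xi)|^{1/n}\le Ke^{-\pi(t/2+\eta)}\left|\frac{\Gamma(\frac12+x+\mathrm{i}(t/2-\eta))}{\Gamma(\frac12+x+\mathrm{i}(t/2+\eta))}\right|.
$$
On the segment the last ratio is $1$. On the lower ray its square is at most
$$
\prod_{j\ge0}\Big(1+\frac{2t\eta}{(\rho+j+\frac12)^2}\Big)\le e^{2t\eta/\rho}=e^{2\eta/n}.
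$$
So on this ray $|e^{2\pi\mathrm{i}l\xi}w_{1+\mathrm{i}t}(\xi)|\le Ke^{-\pi nt/2}e^{-(\pi n-2\pi l-1)\eta}$, and $\pi n-2\pi l-1\ge\pi-1$. The whole integral is therefore at most $Kt^Ke^{-\pi nt/2}$, as required.
\end{proof}

\section{Adjoint Equations and Duality}
\subsection{}
We now relate $F_S(s)$ to the functions $F'_{S'}(1-s)$ attached to $Y$. The link is the differential operator
$$
\mathcal L_s=e^u(\partial+s)^n+e^{-u}(\partial-s)^n,\qquad\partial=d/du,
$$
whose formal adjoint is $-\mathcal L_{1-s}$. Its bilinear concomitant is
\begin{align*}
\langle f,g\rangle=\sum_{a+b=n-1}(-1)^b\Big(&e^u\,(\partial+s)^af\cdot(\partial+1-s)^bg\\
&+e^{-u}\,(\partial-s)^af\cdot(\partial-1+s)^bg\Big).
\end{align*}
Indeed, since $n$ is odd, $\partial\langle f,g\rangle=g\,\mathcal L_sf+f\,\mathcal L_{1-s}g$. For $l\in[m]$ and real $u$ we set
$$
g_{l,s}(u)=\frac1{2\pi\mathrm{i}}\int_{\mathrm{i}\mathbb R}e^{2\xi u}\sin(2\pi l\xi)\,w_s(\xi)\,d\xi.
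$$
This is an odd function of $u$, and $\partial^{2j-1}g_{l,s}(0)=M_{jl}(s)$.

\begin{Lemma}\label{conc}
{\it For $0<\Re s<1$ we have $\mathcal L_sg_{l,s}=0$ and
$$
\langle g_{l,s},g_{l',1-s}\rangle\doteq(-1)^{l'}y^nh_{ll'}(y).
$$}
\end{Lemma}

\begin{proof}
The function $(s/2+\xi)^nw_s(\xi)$ is holomorphic for $-1\le\Re\xi\le0$. The shift $\xi\mapsto\xi-1$ turns it into $(s/2-\xi)^nw_s(\xi)$. Shifting the contour accordingly, we get $e^u(\partial+s)^ng_{l,s}=-e^{-u}(\partial-s)^ng_{l,s}$.

The concomitant is therefore independent of $u$, and we compute it as $u\to+\infty$. In this limit the terms with $e^{-u}$ tend to zero. In the other terms, the two integrals can be replaced by their residues at $\xi=-s/2$ and $\xi'=-(1-s)/2$. Put $\xi=\eta-s/2$ and $\xi'=\eta'-(1-s)/2$, and write the two integrands as $\eta^{-n}\phi(\eta)e^{-su}$ and $\eta'^{-n}\phi'(\eta')e^{(s-1)u}$. The limit equals
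$$
2^{n-1}\Res_{\eta=0}\Res_{\eta'=0}\frac{\phi(\eta)\phi'(\eta')}{\eta^n\eta'^n}\sum_{a+b=n-1}\eta^a(-\eta')^b
=2^{n-1}\Res_{\eta=0}\frac{\phi(\eta)\phi'(-\eta)}{\eta^n}.
$$
The condition $\eta'=-\eta$ means $\xi'=-\xi-1/2$. By the reflection formula, the last expression is
$$
\doteq(-1)^{l'}\Res_{\xi=-s/2}\frac{\sin(2\pi l\xi)\sin(2\pi l'\xi)}{\big(\sin\pi(s/2+\xi)\,\sin\pi(s/2-\xi)\big)^n}.
$$
The function under the residue is even, so we may take minus its residue at $\xi=s/2$. Since
$$
-4y\sin\pi(s/2+\xi)\sin\pi(s/2-\xi)=(1-y\zeta)(1-y/\zeta),
$$
we obtain a constant multiple of $y^n$ times the residue of (\ref{molien}) at $\zeta=y$.
\end{proof}

\begin{Lemma}[\cite{Gu}]\label{gust}
{\it We have $\det(M_{jl}(s))_{j,l\le m}\doteq\Gamma(s)^N$.}
\end{Lemma}

\begin{proof}
For $\Re a_j>0$, Gustafson's integral states that
$$
\int_{(\mathrm{i}\mathbb R)^m}\frac{\prod_{i=1}^m\prod_{j=1}^{n+1}\Gamma(a_j+\xi_i)\Gamma(a_j-\xi_i)}{\prod_\alpha\Gamma(\alpha(\xi))}\,d\xi
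\doteq\frac{\prod_{i<j}\Gamma(a_i+a_j)}{\Gamma(a_1+\dots+a_{n+1})},
$$
where $\alpha$ runs over the roots of $Sp(2m)$. Set $a_1=\dots=a_n=s/2$, divide by $\Gamma(a_{n+1})^{2m}$, and let $a_{n+1}\to+\infty$. The right side tends to $\Gamma(s)^N$. On the left we use dominated convergence. By Weyl's denominator formula and Andr\'eief's identity, the limit is a constant multiple of $\det M(s)$.
\end{proof}

\subsection{}
We identify $k'$-subsets of $[m]$ with $k$-subsets by taking complements. Then $F=(F_S)$ and $F'=(F'_{[m]\setminus S})$ are column vectors with the same index set. We introduce the symmetric matrix
$$
T(y)=y^r(1-y^2)^c\,\big(h_{S,S'}(y)\big)_{S,S'\subset[m]},
$$
and its counterpart $T'$ for $Y$.

\begin{Proposition}\label{dual}
{\it The following identities hold:
\begin{align}
T(1/y)=(-1)^rT(y),&\qquad T'(-1/y)=T(y)^{-1},\label{tsym}\\
F(s)&\doteq T(y)\,F'(1-s).\label{conn}
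\end{align}}
\end{Proposition}

\begin{proof}
The first identity in (\ref{tsym}) follows from (\ref{recip}). Jacobi's theorem on complementary minors, the parity of $h_{ll'}$ and (\ref{deth}) give $T'(-y)=(-1)^rT(y)^{-1}$. Combined with the first identity for $T'$, this proves the second.

To prove (\ref{conn}), we may assume that $0<\Re s<1$. Evaluate the concomitant at $u=0$. For odd functions it has the form
$$
\langle f,g\rangle=\sum_{j,j'=1}^mB_{jj'}(s)\,\partial^{2j-1}f(0)\,\partial^{2j'-1}g(0).
$$
Its total order is $n-1$. So $B_{jj'}=0$ for $j+j'>m+1$, and $B_{jj'}=-2$ for $j+j'=m+1$. Let $G$ be the matrix of pairings from Lemma \ref{conc}. Then
$$
M(s)^tB(s)=G\,M(1-s)^{-1}.
$$
We take the minor with rows $S$ and the last $k$ columns. The last $k$ columns of $B$ are supported on its first $k$ rows, where they form an anti-triangular block. So on the left we get $\pm2^k\Gamma(s)^cF_S(s)$.

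On the right we use the Cauchy--Binet formula, Jacobi's theorem and Lemma \ref{gust}. The signs in Jacobi's theorem cancel the signs $(-1)^{l'}$ in Lemma \ref{conc}. We obtain
$$
\Gamma(s)^cF_S(s)\doteq\Gamma(1-s)^{c'-N}\,y^{nk}\sum_{S'}h_{S,S'}(y)\,F'_{[m]\setminus S'}(1-s).
$$
Finally, $\big(\Gamma(s)\Gamma(1-s)\big)^{-c}\doteq y^{-c}(1-y^2)^c$.
\end{proof}

Note that $y^{-r}T$ is a power series with integer coefficients and constant term $1$. By (\ref{tsym}), both $T$ and $T^{-1}$ have poles only at $0,\pm1,\infty$, and have integral expansions at $0$ and $\infty$. Moreover,
\begin{equation}\label{order}
T^{\pm1}=O(y^{\pm r})\ \text{ at }0,\qquad T^{\pm1}=O(y^{\mp r})\ \text{ at }\infty.
\end{equation}

\subsection{Proof of Theorem \ref{thm2}, Step 1}
In this step we construct $\Phi$ and prove (a). We represent $E_{S,p}$ by the row vector with entry $y^p$ in position $S$ and zeros elsewhere. Thus $\mathcal R_X$ consists of the vectors of integral Laurent polynomials whose entries have prescribed parities. By (\ref{chi}), the Euler form is the restriction to $\mathcal R_X$ of the pairing
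$$
\{a,b\}=-\Res_{y=\pm1}\,y^{-r}a(y)\,T(y)\,b(1/y)^t\,\frac{dy}y
$$
of rational row vectors. In particular, $e\in\mathcal R_X$ lies in the left or right radical exactly when $eT$ is a Laurent polynomial.

We call a rational vector {\it small} if its only poles are at $\pm1$ and it vanishes at $\infty$. Every vector with poles only at $0,\pm1,\infty$ is uniquely the sum of a Laurent polynomial and a small vector. For $e'\in\mathcal R_Y$ we write $\tilde e(y)=y^\nu e'(-1/y)$ and define $e=\Phi e'$ by
\begin{equation}\label{phi}
\tilde e\,T^{-1}=e+g_e,\qquad e\ \text{a Laurent polynomial},\quad g_e\ \text{small}.
\end{equation}
The coefficients of $e$ are integers. Its entries have the required parities, by the choice of $\nu$ and the identity $\binom{m+1}2=\binom{k+1}2+\binom{k'+1}2+kk'$. If $e'$ lies in the radical, then $g_e=0$ by (\ref{tsym}), and $e$ lies in the radical too. So $\Phi$ descends to a map $\mathcal N(Y)\to\mathcal N(X)$.

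Let $f=\Phi f'$. Substituting $-1/y$ for the variable in the formula for $\chi_Y$ and using (\ref{tsym}), we find
\begin{align*}
\chi_Y(e',f')&=-\{e+g_e,f+g_f\}\\
&=\{e,f\}-\{e+g_e,f\}-\{e,f+g_f\}-\{g_e,g_f\}.
\end{align*}
The second and third terms vanish because $(e+g_e)T$ and $(f+g_f)T$ are Laurent polynomials. The last term vanishes by the residue theorem, since by (\ref{order}) its integrand has no poles at $0$ and $\infty$. Hence $\Phi$ preserves the Euler form. In particular, it is injective.

Let $\mathcal E\subset\mathcal R_X$ be the span of the $E_{S,p}$ with $0\le p<2r$. For $e_0\in\mathcal E$, the same two arguments give $\{e_0,e+g_e\}=0$ and $\{e_0,g_e\}=0$. So $\chi_X(e_0,\Phi e')=0$.

Conversely, let $e\in\mathcal R_X$. Write $y^{-r}eT=y^{-r}\tilde e-g$, where $\tilde e$ is a Laurent polynomial and $g$ is small. As above, $\tilde e$ comes from an element $e'\in\mathcal R_Y$. We have $\tilde eT^{-1}=e+y^rgT^{-1}$. By (\ref{order}), the last term is regular at $0$ and is $O(y^{2r-1})$ at $\infty$. Hence $\Phi e'=e+e_0$ with $e_0\in\mathcal E$.

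On $\mathcal E$ the integrand of (\ref{chi}) has no pole at $\infty$. So $\chi_X(E_{S,p},E_{S',p'})$ is the coefficient of $y^{p'-p}$ in $y^{-r}T_{S,S'}$, and the Gram matrix of $\mathcal E$ is unitriangular. If $\chi_X(\mathcal E,e)=0$, it follows that $e_0=0$. This proves (a).

\subsection{Proof of Theorem \ref{thm2}, Step 2}
Let $e=\Phi e'$, with $g_e$ as in (\ref{phi}). We consider the integral
$$
\Psi(Q)=\frac1{2\pi\mathrm{i}}\int_{\Re s=1/2}Q^{-s}\,g_e(y)F(s)\,ds.
$$
Let $t=\Im s$. The vector $g_e(y)$ is bounded as $t\to+\infty$ and is $O(e^{-\pi|t|})$ as $t\to-\infty$. By Lemma \ref{growth}, $F$ is $O(|t|^Ke^{-\pi r|t|/2})$. So $\Psi$ is holomorphic in the sector (\ref{sector}). By (\ref{conn}) and (\ref{phi}), there is a constant $\kappa\ne0$ such that
\begin{equation}\label{split}
g_e(y)F(s)=\kappa\,\tilde e(y)F'(1-s)-e(y)F(s).
\end{equation}
The first term on the right is holomorphic for $\Re s<1$, and the second for $\Re s>0$.

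We first move the contour to $\Re s=1/2-d$. By (\ref{conn}), (\ref{order}) and Lemma \ref{growth} for $Y$, on this line
$$
|F(s)|\le K^{d+1}(1+|t|)^Ke^{-\pi r|t|/2}\prod_{j=0}^{d-1}(j+1/2)^{-r}.
$$
As $d\to\infty$, the remaining integral tends to zero for all $Q$ in the sector if $r>0$, and for small $Q$ if $r=0$. By (\ref{split}) and Proposition \ref{resid},
\begin{equation}\label{left}
\Psi(Q)\doteq Z_X(e;Q).
\end{equation}
The same estimate holds on circles of radius $1/4$ around the poles. It shows that every central charge of $X$ converges for all $Q\ne0$ if $r>0$, and for small $Q$ if $r=0$.

Next we move the contour to $\Re s=1/2+d$. Now only the first term of (\ref{split}) has poles. For $s'=1-s$ we have $e^{\pi\mathrm{i}s'}=-1/y$ and
$$
Q^{-s}\,\tilde e(y)F'(1-s)=Q'\cdot Q'^{-s'}e'(e^{\pi\mathrm{i}s'})F'(s').
$$
By Proposition \ref{resid} for $Y$, the residues give the first $d$ terms of $Q'Z_Y(e';Q')$, up to a fixed nonzero constant. By Lemma \ref{growth}, the remaining integral is $O(|Q|^{-d-1/2})$, uniformly in closed subsectors. Together with (\ref{left}), this proves (c).

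If $r=0$, the remainder is at most $K^{d+1}|Q|^{-d-1/2}$, so it tends to zero for large $Q$. This proves (b). \qed

\section{Quantum Differential Equations}
\subsection{}
We finish by stating what Theorem \ref{thm2} says about differential equations. Let
$$
\mathcal P_X=\Big\{\int_XI_X(Q,-1)\,\gamma\ :\ \gamma\in A(X)\Big\}
$$
be the space of tautological periods of $X$. By Lemma \ref{span}, it is spanned by the central charges.

\begin{Corollary}\label{ode}
{\it Let $X$ and $Y$ be regular, and let $\mathcal D$ be a differential operator with coefficients in $\CC[Q^{\pm1}]$. If $r\ge0$ and $\mathcal D$ annihilates $\mathcal P_X$, then it annihilates $Q'f(Q')$ for all $f\in\mathcal P_Y$. If $r=0$, the converse also holds.}
\end{Corollary}

\begin{proof}
Analytic continuation commutes with $\mathcal D$, and so does passing to an asymptotic expansion in an open sector. For $r=0$ the map $\Phi$ is bijective.
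\end{proof}

For example, let $k=1$ and $4\le c\le10$, and let $n>c$ be odd. Then $X$ is a Fano linear section of $\mathrm{Gr}(2,n)$, and $Y$ has dimension $c-4$ and ample canonical class. The periods of $Y$ are formal solutions at $Q=\infty$ of the quantum differential equation of $X$.

\subsection{}
The conditions of regularity show that, up to exchanging $X$ and $Y$, there are exactly four regular pairs with $r=0$. We list them with the components of their $I$-functions along the unit class, computed from (\ref{ifun}):
$$
\begin{array}{c|c|c|c|c}
(n,k,k')&\dim X=\dim Y&X&Y&Q'\\ \hline
(5,1,1)&1&1+3Q+\cdots&1+3Q'+\cdots&-1/Q\\
(7,1,2)&3&1+5Q+\cdots&1+17Q'+\cdots&1/Q\\
(9,1,3)&5&1+7Q+\cdots&1+155Q'+\cdots&-1/Q\\
(9,2,2)&7&1+65Q+\cdots&1+65Q'+\cdots&1/Q
\end{array}
$$
The second row is R\o dland's example. By Corollary \ref{ode}, in each row the Calabi--Yau manifolds $X$ and $Y$ are the large volume limits at $Q=0$ and $Q=\infty$ of one differential equation.

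\end{document}
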